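\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\limone}{\varprojlim{\!}^1}
\newcommand{\rsHig}{\mathfrak{c}^r}
\newcommand{\barHig}{\bar{\mathfrak{c}}}
\newcommand{\grad}{\mathbf{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Blown-up coronae via Rips complexes]{Blown-up coronae of relatively hyperbolic groups via Rips complexes}
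\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J22; Secondary 20F67, 20F65}
\keywords{corona, transgression map, coarse co-assembly map, relatively hyperbolic group, Rips complex}

\begin{document}

\begin{abstract}
Fukaya and Oguni stated and studied two properties that a relatively hyperbolic group inherits from its peripheral subgroups. One is bijectivity of the transgression maps, where the corona of the group is a blow-up of the Bowditch boundary. The other is bijectivity of the coarse co-assembly map. We give short proofs of both theorems. The first proof is a bisection argument which handles all horoballs at once. It applies to every blow-up, and in cohomology it needs no finiteness assumption. The second uses the same decomposition of Rips complexes and the open mapping theorem for Polish groups.
\end{abstract}

\maketitle

\section{Introduction}

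\subsection{The coarse co-assembly map}
To a proper metric space $Z$, Emerson and Meyer \cite{EM} attach a $C^*$-algebra $\rsHig(Z)$, the \emph{reduced stable Higson corona}, and a homomorphism
\[
 \mu^*\colon K_{*+1}(\rsHig(Z))\to KX^*(Z)
\]
into coarse $K$-theory. This is the \emph{coarse co-assembly map}. It is dual to the assembly map of the coarse Baum--Connes conjecture.

Throughout, $G$ is an infinite finitely generated group, hyperbolic relative to infinite subgroups $P_1,\dots,P_k$. We say that a group $P$ \emph{has a finite model} if some simplicial universal space for proper $P$-actions has finitely many orbits of simplices.

\begin{theorem}[{\cite[Theorem 1.1(b)]{FO}}]\label{th:coassembly}
Assume that every $P_r$ has a finite model. If $\mu^*$ is bijective for $P_1,\dots,P_k$, then it is bijective for $G$.
\end{theorem}

The companion statement for the assembly map is quoted in \cite{FO} from the earlier paper \cite{FO12}. We neither reprove it nor use it.

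\subsection{Coronae and transgression}
A corona $W$ of $Z$ is a compact metrizable boundary at infinity which is compatible with the coarse structure. It gives rise to three \emph{transgression maps}:
\begin{enumerate}[\indent(a)]
\item $T_W\colon KX_*(Z)\to\tilde K_{*-1}(W)$;
\item $T_W\colon\tilde K^{*-1}(W)\to KX^*(Z)$;
\item $T_W\colon\tilde H^{*-1}(W)\to HX^*(Z)$.
\end{enumerate}
Given coronae $W_r$ of the groups $P_r$, Fukaya and Oguni form a corona $\partial X_\infty$ of $G$ by inserting a copy of the appropriate $W_r$ at each parabolic point of the Bowditch boundary. We call any corona of this shape a \emph{blow-up} (Definition~\ref{def:blowup}). For $W=\partial X_\infty$, the following is their main theorem \cite[Theorem 1.2]{FO}.

\begin{theorem}\label{th:main}
Assume that every $P_r$ has a finite model, and let $W$ be a blow-up of the Bowditch boundary along coronae $W_1,\dots,W_k$ of $P_1,\dots,P_k$. Fix one of the transgression maps {\rm(a)}, {\rm(b)}, {\rm(c)}. If it is bijective for every $(P_r,W_r)$, then it is bijective for $(G,W)$.
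\end{theorem}

In cases (b) and (c) the assumption on finite models can be dropped (Remark~\ref{rem:nofinite}). Combining the two theorems gives the following.

\begin{corollary}
Under the assumptions of Theorem~\ref{th:coassembly} and of case {\rm(b)} of Theorem~\ref{th:main}, we have $K_*(\rsHig(G))\cong\tilde K^*(W)$.
\end{corollary}

The proofs in \cite{FO} build a finite model for $G$, use it to replace the augmented space by a ``weak coarsening'', remove the horoballs one at a time, and pass to a limit. The induction starts from a comparison of hyperbolic spaces with open cones. We use none of these steps. Transgression is bijective when the compactified Rips complexes are acyclic as a tower. We map these complexes for $G$ to those for the augmented space. The map is bijective away from countably many horoballs, and a bisection argument (Lemma~\ref{lem:bisect}) shows that its relative cohomology is detected on them. Up to translation there are only $k$ horoballs, and this proves Theorem~\ref{th:main}.

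Several ingredients come from earlier work. The study of transgression through compactified Rips complexes is due to Engel and Wulff \cite{EW}. Proposition~\ref{prop:contract} is the hyperbolic case of their contraction theorem, which has predecessors in \cite{BM,HR}. Rips complexes are cut according to depth in \cite[Appendix A]{FO12}. Lemma~\ref{lem:bisect} is a variant of the Vietoris--Begle theorem, and its method is classical. Homotopy invariance in the coefficient algebra, and its use for co-assembly, come from \cite{EM}. Willett \cite{Wi} established Mayer--Vietoris sequences for the stable Higson corona and treated hyperbolic spaces. Blown-up boundaries go back to Dahmani \cite{Da}. He and Fukaya \cite{Fu} show that they are $\mathcal Z$-boundaries under the stronger assumption that the $W_r$ are.

Section~\ref{sec:rips} restates bijectivity of transgression in terms of Rips complexes. Section~\ref{sec:hyp} contracts these complexes in the hyperbolic case, and Section~\ref{sec:relhyp} decomposes them for the augmented space. Theorem~\ref{th:main} is proved in Section~\ref{sec:trans}, and Theorem~\ref{th:coassembly} in Section~\ref{sec:coassembly}. Appendix~\ref{app} gives a short construction of a blow-up.

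\section{Coronae and Rips complexes}\label{sec:rips}

\subsection{Rips complexes}
Let $Z$ be an infinite metric space whose balls are finite. For $n\ge1$, the simplices of the Rips complex $R_nZ$ are the subsets of diameter at most $n$. The \emph{vertices of a point} of $R_nZ$ are those of the smallest simplex containing it. We measure the distance between points of Rips complexes by choosing one vertex of each.

A \emph{corona} of $Z$ is the remainder $W$ of a compact metrizable space $Z\sqcup W$, in which $Z$ is open and discrete, with the following property: if $x_j\to w\in W$ and $d(x_j,y_j)$ is bounded, then $y_j\to w$. This is the same as a compact metrizable space $W$ with a continuous map from the Higson corona $\nu Z$. We do not require $Z$ to be dense. Coarsely equivalent spaces have the same coronae. We obtain compact metrizable spaces $\ov{R_nZ}=R_nZ\cup W$, in which points of $R_nZ$ tend to $w\in W$ exactly when their vertices do.

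Call a continuous map or homotopy \emph{bounded} if it moves points by a uniformly bounded distance. It then extends by the identity on $W$. Call two increasing sequences of complexes \emph{equivalent} if each term of either one has a bounded map to some term of the other, and these maps are compatible with the inclusions and mutually inverse up to bounded homotopies in later terms. We need two examples.

\begin{enumerate}[(E1)]
\item Let $Z$ and $Z_1\subset Z_2\subset\cdots$ be subsets of one space, with each $Z_n$ at finite Hausdorff distance from $Z$. Then $\{R_nZ_n\}$ is equivalent to $\{R_nZ\}$. Indeed, nearest point maps extend affinely, and two bounded maps into a Rips complex are linearly homotopic in a later one.
\item If a group $P$ has a finite model $E$, then $\{R_nP\}$ is equivalent to the constant sequence $E$. Indeed, the full simplex $\bigcup_nR_nP$ is also universal for proper actions, so it is equivariantly homotopy equivalent to $E$. Since $E$ and each $R_nP$ are cocompact, equivariant maps and homotopies on them land in a finite stage and are bounded. Here distances in $E$ are measured through an equivariant map to some $R_nP$.
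\end{enumerate}

\begin{lemma}\label{lem:pu}
Let $Y$ be metrizable, and let $c\colon Y\to Z$ be a map such that each point has a neighborhood whose image has diameter at most $C$. Then there is a continuous map $\tilde c\colon Y\to R_{2C}Z$ such that all vertices of $\tilde c(y)$ lie within $C$ of $c(y)$.
\end{lemma}
\begin{proof}
Take a locally finite partition of unity $\{\varphi_O\}$ subordinate to such neighborhoods $O$. Choose $y_O\in O$ and put $\tilde c=\sum\varphi_O\,c(y_O)$.
\end{proof}

\subsection{Transgression and towers}
A tower $C_1\leftarrow C_2\leftarrow\cdots$ of abelian groups is \emph{pro-zero} if for every $n$ some map $C_m\to C_n$ vanishes. Graded towers are considered degree by degree. In an exact sequence of towers, a term is pro-zero if both of its neighbors are.

Let $M^*$ be $K$-theory or Alexander--Spanier cohomology, with compact supports. Both theories have Mayer--Vietoris sequences for closed covers. Both are continuous: $M^*(\bigcap Y_j)=\varinjlim M^*(Y_j)$ for decreasing closed sets $Y_j$. The pairs $(\ov{R_nZ},W)$ give exact sequences
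\begin{equation}\label{eq:pair}
 \cdots\to\tilde M^{*-1}(W)\xrightarrow{\partial_n}M^*(R_nZ)\to\tilde M^*(\ov{R_nZ})\to\tilde M^*(W)\to\cdots.
\end{equation}
We recall how the coarse theories are related to them; see \cite{Roe}, \cite{EM} and \cite[Section 4]{EW}. There is an exact sequence
\begin{equation}\label{eq:milnor}
 0\to\limone M^{*-1}(R_nZ)\to MX^*(Z)\to\varprojlim M^*(R_nZ)\to0,
\end{equation}
and $T_W$ followed by the map to the inverse limit is $\varprojlim\partial_n$. In homology, $KX_*(Z)=\varinjlim K_*(R_nZ)$, and $T_W$ is the limit of the boundary maps. The nerves of an anti-\v Cech system, used in \cite{FO}, form a system equivalent to $\{R_nZ\}$ and give the same groups and maps.

\begin{proposition}\label{prop:tower}
Take $M^*=K^*$ in cases {\rm(a)} and {\rm(b)}, and $M^*=H_c^*$ in case {\rm(c)}. If the tower $\tilde M^*(\ov{R_nZ})$ is pro-zero, then $T_W$ is bijective. The converse holds if $Z$ is a group with a finite model.
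\end{proposition}
\begin{proof}
Suppose that the tower is pro-zero. By \eqref{eq:pair}, the maps $\partial_n$ form a pro-isomorphism from the constant tower $\tilde M^{*-1}(W)$. So the $\limone$ term in \eqref{eq:milnor} vanishes, and $T_W$ is bijective in cases (b) and (c). For (a) we use the universal coefficient theorem \cite[Section 7.6]{HRbook}. For compact metrizable $Y$, it gives a natural exact sequence
\begin{equation}\label{eq:uct}
 0\to\Ext(\tilde K^{*+1}(Y),\Z)\to\tilde K_*(Y)\to\Hom(\tilde K^*(Y),\Z)\to0.
\end{equation}
Hence $\varinjlim\tilde K_*(\ov{R_nZ})=0$. The homology sequences of the pairs now show that $T_W$ is bijective.

Conversely, let $E$ be a finite model and put $\ov E=E\cup W$. By (E2), our tower is pro-isomorphic to the constant tower $\tilde M^*(\ov E)$, and $T_W$ is the boundary map of the pair $(\ov E,W)$. In cases (b) and (c), bijectivity therefore gives $\tilde M^*(\ov E)=0$. In case (a) it gives $\tilde K_*(\ov E)=0$. By \eqref{eq:uct}, the countable group $C=\tilde K^*(\ov E)$ then satisfies $\Ext(C,\Z)=\Hom(C,\Z)=0$. The first condition makes $C$ free, by Stein's theorem \cite[\S99]{Fuchs}, and the second makes it zero.
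\end{proof}

\begin{remark}\label{rem:nofinite}
In cases (b) and (c) the converse holds for every $Z$. If $T_W$ is bijective, all groups in \eqref{eq:milnor} are countable. A tower of countable groups with countable $\limone$ satisfies the Mittag-Leffler condition \cite{Gray}. Thus $\limone$ vanishes, and $M^*(R_nZ)$ is pro-isomorphic to a tower of surjections. Its limit is countable, so almost all of these surjections are bijective. Hence $(\partial_n)$ is a pro-isomorphism, and \eqref{eq:pair} gives the claim. Finite models enter the proof of Theorem~\ref{th:main} only through this converse.
\end{remark}

\section{Hyperbolic graphs}\label{sec:hyp}

Let $X$ be the vertex set of a connected, locally finite, hyperbolic graph. Fix a metric $\rho$ on its Gromov compactification $\ov X=X\cup\partial X$. We use three standard facts \cite[Chapter III.H]{BH}.
\begin{enumerate}[(H1)]
\item For some integer $\delta$, all geodesic triangles with vertices in $\ov X$ are $\delta$-slim.
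\item Let $\gamma,\gamma'$ be geodesics from $o\in X$ to $x,x'\in\ov X$, constant after arrival. Then $d(\gamma(t),\gamma'(t))$ is bounded in terms of $\delta$ if $t\le(x|x')_o$. For $x,x'\in X$ and all $t$, it is bounded in terms of $\delta$ and $d(x,x')$.
\item If a sequence of geodesics leaves every bounded set, then their $\rho$-diameters tend to $0$. This happens whenever both ends converge to the same point of $\partial X$.
\end{enumerate}
Let $V\subset X$ be infinite and \emph{quasiconvex}, that is, geodesics between points of $V$ stay uniformly close to $V$. The same is then true of rays from $V$ to its limit set $\partial V$. We use $\partial V$ as the corona of $V$.

\begin{proposition}\label{prop:contract}
For every $n$ there are $m\ge n$ and a homotopy
\[
 h\colon\ov{R_nV}\times[-1,\infty]\to\ov{R_mV}
\]
from a constant map to the inclusion, with the following properties.
\begin{enumerate}
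\item $h_t(z)\in\partial V$ only if $z\in\partial V$ and $t=\infty$.
\item For $z,z'\in R_nV$, the distance $d(h_t(z),h_t(z'))$ is bounded in terms of $d(z,z')$, uniformly in $t$.
\end{enumerate}
In particular, the tower $\tilde M^*(\ov{R_nV})$ is pro-zero.
\end{proposition}
\begin{proof}
Fix $o\in V$. Let $\gamma_z$ be a geodesic from $o$ to a vertex of $z$, or to $z$ itself if $z\in\partial V$. For $0\le t<\infty$, let $c(z,t)$ be a point of $V$ nearest to $\gamma_z(\lfloor t\rfloor)$. By (H2) and quasiconvexity, $c$ satisfies the hypothesis of Lemma~\ref{lem:pu} on $\ov{R_nV}\times[0,\infty)$. Let $\tilde c$ be the resulting continuous map.

Let $|z|$ be the affine extension of $d(o,\cdot)$, with value $\infty$ on $\partial V$. Put
\[
 h_t(z)=(1-\theta)\,\tilde c(z,t)+\theta z,\qquad
 \theta=\min\{1,\max\{0,t-|z|\}\},
\]
and $h_\infty(z)=z$. Where $\theta>0$, the point $\gamma_z(\lfloor t\rfloor)$ is within $n+1$ of the end of $\gamma_z$. So, for finite $t$, all vertices of $h_t(z)$ are uniformly close to $\gamma_z(\lfloor t\rfloor)$. This provides $m$, and together with (H2) it proves (2).

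It also proves continuity on $\partial V\times\{\infty\}$: if $z_j\to u\in\partial V$ and $t_j\to\infty$, then $\gamma_{z_j}(\lfloor t_j\rfloor)\to u$. Near the other points with $t=\infty$ we have $h_t(z)=z$. Finally, $h_0$ takes values in one simplex containing $o$. We contract it linearly to $o$ during the time interval $[-1,0]$.
\end{proof}

\section{Relatively hyperbolic groups}\label{sec:relhyp}

\subsection{The augmented space}
List the left cosets of $P_1,\dots,P_k$ as $A_i=g_iP_{(i)}$, $i\in I$, where $(r)=r$ and $g_r=e$ for $r=1,\dots,k$. The \emph{augmented space} of Groves and Manning \cite{GM} is a graph with vertex set
\[
 X=G\sqcup\bigsqcup_{i\in I}H_i,\qquad H_i=A_i\times\{1,2,\dots\}.
\]
We call $l$ the \emph{depth} of $(a,l)$ and write $(a,0)=a$. The edges are those of a Cayley graph of $G$, vertical edges from $(a,l)$ to $(a,l+1)$, and horizontal edges between $(a,l),(b,l)\in H_i$ when $a\ne b$ have word distance at most $2^l$. Relative hyperbolicity means that this graph is hyperbolic, and $\partial X$ is the Bowditch boundary.

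All subsets of $X$ carry the restricted metric. The group $G$ acts on $X$ by isometries, so on $G$ this metric is proper and left invariant, and it defines the usual coarse structure.

A path can enter or leave $H_i$ only through $A_i$, and vertical rays are geodesics. Any two vertical rays in $H_i$ are eventually adjacent, so they have a common end $s_i\in\partial X$. These are the \emph{parabolic points}. They are distinct, because vertices of depth $l$ in different horoballs are at least $2l$ apart.

\begin{lemma}\label{lem:small}
Each $H_i$ is quasiconvex. For every $\epsilon>0$, only finitely many pairs $(i,x)$ with $x\in H_i$ satisfy $\rho(x,s_i)>\epsilon$. In particular, $\partial H_i=\{s_i\}$.
\end{lemma}
\begin{proof}
For the first claim, apply (H1) to triangles with two vertical sides. For the second, only finitely many vertical rays meet a given ball, so (H3) applies.
\end{proof}

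\subsection{A decomposition of the Rips complexes}
Let $X^{\le n}$ be the set of vertices of depth at most $n$, and put
\[
 L_n=R_n(X^{\le n}),\qquad U_{n,i}=R_nH_i,\qquad S_{n,i}=L_n\cap U_{n,i}.
\]

\begin{lemma}\label{lem:decomp}
We have $R_nX=L_n\cup\bigsqcup_iU_{n,i}$. The sequence $\{L_n\}$ is equivalent to $\{R_nG\}$, and $\{S_{n,i}\}$ is equivalent to $\{R_nA_i\}$. Translation by $g_i$ carries $(U_{n,(i)},S_{n,(i)})$ onto $(U_{n,i},S_{n,i})$.
\end{lemma}
\begin{proof}
The $n$-ball about a vertex of depth greater than $n$ lies in one $H_i$. This gives the decomposition. The equivalences are instances of (E1), and the last claim is clear.
\end{proof}

\subsection{Blow-ups}
\begin{definition}\label{def:blowup}
Let $W_r$ be a corona of $P_r$ for $r=1,\dots,k$. A corona $W$ of $G$ is a \emph{blow-up} of $\partial X$ along $W_1,\dots,W_k$ if the inclusion of $G$ in $X$ extends to a continuous map $\pi\colon G\cup W\to\ov X$, with $\pi(W)\subset\partial X$, such that:
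\begin{enumerate}[(B1)]
\item the fiber of $\pi$ over each non-parabolic point of $\partial X$ is a single point;
\item for each $i$, translation by $g_i$ extends to a homeomorphism from $P_{(i)}\cup W_{(i)}$ onto $A_i\cup\pi^{-1}(s_i)$.
\end{enumerate}
\end{definition}

The corona $\partial X_\infty$ of \cite[Section 7.2]{FO} is a blow-up by its definition. It is $\partial X$ with each $s_i$ replaced by an embedded copy of $W_{(i)}$, and collapsing these copies is a continuous map to $\partial X$. Its structure map $\nu G\to\partial X_\infty$ lifts the map $\nu G\to\partial X$, which gives $\pi$ and (B1). On $\nu A_i$ the structure map is the translate of $\nu P_{(i)}\to W_{(i)}$, which gives (B2).

\section{Transgression for a blow-up}\label{sec:trans}

\subsection{A bisection lemma}
\begin{lemma}\label{lem:bisect}
Let $\lambda\colon Y\to Q$ be a continuous map from a locally compact second countable Hausdorff space to a compact metric space, and let $\Sigma\subset Q$ be countable. Suppose that $M^*(\lambda^{-1}B)=0$ for every closed set $B\subset Q$ disjoint from $\Sigma$. Then the restriction map
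\[
 M^*(Y)\to\prod_{q\in\Sigma}M^*(\lambda^{-1}q)
\]
is injective.
\end{lemma}
\begin{proof}
Fix a nonzero class $c\in M^*(Y)$. Say that a closed set $B\subset Q$ \emph{detects} $c$ if the restriction of $c$ to $\lambda^{-1}B$ is nonzero. A metric sphere which misses $\Sigma$ cuts such a $B$ into two closed sets whose intersection misses $\Sigma$. By the Mayer--Vietoris sequence, one of the two detects $c$.

Since $\Sigma$ is countable, $Q$ can be covered by finitely many open balls of arbitrarily small radius whose spheres miss $\Sigma$. Cutting along these spheres in turn, we find an arbitrarily small closed subset of $B$ which detects $c$. Starting from $Q$ and repeating, we obtain decreasing closed sets which detect $c$ and shrink to a point $q$. By continuity, $\{q\}$ detects $c$. The hypothesis forces $q\in\Sigma$.
\end{proof}

For a map $f\colon K\to K'$ of nonempty compact metrizable spaces, let $C(f)$ be the mapping cylinder with its free end removed. Thus $C(f)$ is $K\times(0,1]$ glued to $K'$ along $(x,1)\sim f(x)$. It projects to $K'$, and there is a natural exact sequence
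\begin{equation}\label{eq:cone}
 \cdots\to M^*(C(f))\to\tilde M^*(K')\to\tilde M^*(K)\to M^{*+1}(C(f))\to\cdots.
\end{equation}
In particular, $M^*(C(f))=0$ if $f$ is bijective.

\subsection{Proof of Theorem~\ref{th:main}}
Choose $M^*$ as in Proposition~\ref{prop:tower}, and form the compact spaces
\begin{gather*}
 \ov{L_n}=L_n\cup W,\qquad \ov{R_nX}=R_nX\cup\partial X,\\
 \ov{S_{n,i}}=S_{n,i}\cup\pi^{-1}(s_i),\qquad \ov{U_{n,i}}=U_{n,i}\cup\{s_i\}.
\end{gather*}
By Proposition~\ref{prop:tower}, Lemma~\ref{lem:decomp} and (B2), the hypothesis says that the towers $\tilde M^*(\ov{S_{n,r}})$ are pro-zero for $r=1,\dots,k$. It suffices to prove that $\tilde M^*(\ov{L_n})$ is pro-zero.

The inclusion of $L_n$ and the map $\pi$ define a continuous map
\[
 f_n\colon\ov{L_n}\to\ov{R_nX}.
\]
Over $\ov{U_{n,i}}$ it restricts to a map $f_{n,i}\colon\ov{S_{n,i}}\to\ov{U_{n,i}}$. Over the complement of $\bigcup_i\ov{U_{n,i}}$ it is bijective, by Lemma~\ref{lem:decomp} and (B1).

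The sets $\ov{U_{n,i}}$ are closed and disjoint. By Lemma~\ref{lem:small}, only finitely many of them have diameter greater than a given $\epsilon>0$. Collapsing each member of such a family to a point yields a compact metrizable space $Q$ \cite[\S2]{Dav}. Let $\Sigma\subset Q$ be the set of collapsed points, and let $\lambda$ be the composite $C(f_n)\to\ov{R_nX}\to Q$. If $B\subset Q$ is closed and misses $\Sigma$, then $\lambda^{-1}B$ is empty or has the form $C(f)$ for a bijection $f$. So Lemma~\ref{lem:bisect} shows that the restriction map
\begin{equation}\label{eq:inject}
 M^*(C(f_n))\to\prod_{i\in I}M^*(C(f_{n,i}))
\end{equation}
is injective. These maps commute with the inclusions as $n$ varies.

For $r=1,\dots,k$, the tower $\tilde M^*(\ov{U_{n,r}})$ is pro-zero by Proposition~\ref{prop:contract}. Hence $M^*(C(f_{n,r}))$ is pro-zero by \eqref{eq:cone}. By (B2), every factor in \eqref{eq:inject} is isomorphic, as a tower, to one of these $k$ towers. So the product is pro-zero, and so is its subtower $M^*(C(f_n))$. The tower $\tilde M^*(\ov{R_nX})$ is pro-zero by Proposition~\ref{prop:contract}. Now \eqref{eq:cone} shows that $\tilde M^*(\ov{L_n})$ is pro-zero. \qed

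\section{The coarse co-assembly map}\label{sec:coassembly}

\subsection{Coefficients}
Let $\K$ be the algebra of compact operators on a separable infinite-dimensional Hilbert space $\Hil$, and let $D$ be a separable $C^*$-algebra. Let $Y$ be a Rips complex or a finite model. We write $\barHig(Y;D)$ for the algebra of bounded continuous functions $f\colon Y\to D\otimes\K$ of \emph{vanishing variation}. This means that $\|f(y_j)-f(y_j')\|\to0$ whenever $y_j\to\infty$ and $d(y_j,y_j')$ is bounded. Let $B(Y;D)$ be the ideal of functions vanishing at a base vertex $o$, and put
\[
 F_*(Y;D)=K_*(B(Y;D))\cong K_*(\barHig(Y;D))/K_*(D).
\]
The second description shows that $F_*$ is functorial without regard to base points.

Let $\barHig^r(Y)$ be the sum of $B(Y;\C)$ and the constant functions with values in the bounded operators on $\Hil$. The constants have zero $K$-theory, so $K_*(\barHig^r(Y))=F_*(Y;\C)$. By definition \cite{EM}, $\mu^*$ is the connecting map of the extension
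\[
 0\to\varprojlim C_0(R_nZ,\K)\to\varprojlim\barHig^r(R_nZ)\to\rsHig(Z)\to0,
\]
whose inverse systems have surjective maps. It is bijective exactly when the middle term has zero $K$-theory. By the Milnor sequence for such systems \cite[Theorem 3.2]{Ph},
\begin{equation}\label{eq:criterion}
 \mu^*\text{ is bijective}\iff\varprojlim F_*(R_nZ;\C)=0=\limone F_*(R_nZ;\C).
\end{equation}

\begin{lemma}\label{lem:homotopy}
The functor $D\mapsto F_*(Y;D)$ is homotopy invariant, and $F_*(Y;C_0(0,1)\otimes D)\cong F_{*+1}(Y;D)$.
\end{lemma}
\begin{proof}
The functor $B(Y;-)$ preserves extensions with a completely positive splitting, since functions can be composed with the splitting. In particular, $F_*(Y;-)$ is split exact. It is also stable. Indeed, after identifying $\K\otimes\K$ with $\K$, a corner embedding $D\to D\otimes\K$ acts on $B(Y;D)$ as conjugation by a constant isometry, and so it induces the identity in $K$-theory. Higson's theorem \cite[Theorem 3.2.2]{Hi} says that a split exact, stable functor from $C^*$-algebras to abelian groups is homotopy invariant. The last assertion follows from the extension $0\to C_0(0,1)\otimes D\to C_0(0,1]\otimes D\to D\to0$.
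\end{proof}

Let $J$ be a compact interval and $h\colon Y\times J\to Y'$ a homotopy. If $f\mapsto f\circ h$ maps $\barHig(Y';D)$ into $\barHig(Y;C(J)\otimes D)$, then by the lemma the two ends of $h$ induce the same map on $F_*$. This applies to bounded homotopies, so equivalent sequences give pro-isomorphic towers. It also applies to the contraction of Section~\ref{sec:hyp}.

\begin{lemma}\label{lem:hypF}
If $V\subset X$ is infinite and quasiconvex, then the tower $F_*(R_nV;D)$ is pro-zero for every $D$.
\end{lemma}
\begin{proof}
Take $h$ from Proposition~\ref{prop:contract}, and let $f\in\barHig(R_mV;D)$. We must show that $f(h(z_j,t_j))-f(h(z_j',t_j))\to0$ whenever $z_j\to\infty$ and $d(z_j,z_j')$ is bounded. Passing to a subsequence, assume that $z_j,z_j'\to u\in\partial V$ and $t_j\to t$. If $t<\infty$, both arguments of $f$ converge to $h(u,t)\in R_mV$, and continuity of $f$ applies. If $t=\infty$, they tend to infinity at bounded distance from each other, and vanishing variation applies. So the inclusion induces the same map on $F_*$ as a constant map, namely zero.
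\end{proof}

\begin{lemma}[cf.\ \cite{Wi}]\label{lem:extend}
For $o\in Z'\subset Z$, the restriction map $B(R_nZ;D)\to B(R_nZ';D)$ is surjective.
\end{lemma}
\begin{proof}
Let $f\in B(R_nZ';D)$. By a diagonal argument, choose a $1$-Lipschitz function $\tau\colon Z\to[1,\infty)$ tending to infinity so slowly that the oscillation of $f$ on the points of $Z'$ within $3\tau(x)$ of $x$ tends to $0$ as $x\to\infty$. Let $p(x)\in Z'$ be a point nearest to $x$, and put
\[
 g(x)=\max\{0,\,1-d(x,Z')/\tau(x)\}\,f(p(x)).
\]
Suppose that $d(x,y)\le R\le\tau(x)$ and $g(x)\ne0$. Then the scalar factors at $x$ and $y$ differ by at most $2R/\tau(y)$, and both $p(x)$ and $p(y)$ are within $3\tau(x)$ of $x$. Hence $g$ has vanishing variation. Its affine extension differs from $f$ on $R_nZ'$ by a function vanishing at infinity, and this difference extends by Tietze's theorem.
\end{proof}

\subsection{Countably many coefficients}
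The next proposition allows us to treat all cosets of a subgroup together.

\begin{proposition}\label{prop:c0}
Let $E$ be a finite model with $F_*(E;\C)=0$. Then $F_*(E;c_0)=0$, where $c_0=c_0(N)$ for any countable set $N$.
\end{proposition}
\begin{proof}
Let $\U(D)$ be the group of unitaries in $1+B(E;D)$. Let $\Delta\subset E\times E$ be the set of pairs lying in a common simplex, and put $\grad u(x,y)=u(y)-u(x)$ on $\Delta$. Since $E$ is connected and cocompact, $u$ has vanishing variation exactly when $\grad u$ vanishes at infinity. Since $u(o)=1$, the map $u\mapsto\grad u$ identifies $\U(D)$ with a closed subset of the separable Banach space $C_0(\Delta,D\otimes\K)$.

In the resulting topology, $u_j\to u$ exactly when $u_j\to u$ locally uniformly and the functions $\grad u_j$ vanish at infinity uniformly in $j$. Products and adjoints preserve these conditions, so $\U(D)$ is a Polish group. The same description identifies $\U(c_0\otimes D)$ with the group of families $(u_j)_{j\in N}$ in $\U(D)$ which tend to $1$.

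Now let $D=\C$ or $D=C_0(0,1)$, so that $F_1(E;D)=0$ by Lemma~\ref{lem:homotopy}. Put $CD=C_0(0,1]\otimes D$. We claim that evaluation at $1$ maps $\U(CD)$ onto $\U(D)$. Given $u\in\U(D)$, for some $q$ there is a norm-continuous path of unitaries in $1+M_q(B(E;D))$ from $1$ to $u\oplus1_{q-1}$. Identifying $\Hil^q$ with $\Hil$, we get a norm-continuous path in $\U(D)$ from $1$ to $1+v(u-1)v^*$, where $v$ is an isometry of $\Hil$. Join $v$ to $1$ by a strongly continuous path of isometries $v_t$. For $a\in D\otimes\K$, the path $v_tav_t^*$ is norm continuous and has constant norm. So the first path followed by $1+v_t(u-1)v_t^*$ is an element of $\U(CD)$ which ends at $u$. This proves the claim.

A continuous surjective homomorphism between Polish groups is open \cite[Theorem 1.2.6]{BK}. Hence families tending to $1$ in $\U(D)$ lift to families tending to $1$ in $\U(CD)$. In other words, $\U(c_0\otimes CD)\to\U(c_0\otimes D)$ is surjective. Every class in $F_1(E;c_0\otimes D)$ has a representative in $\U(c_0\otimes D)$, because $M_q(\K)\cong\K$. So every class comes from $F_1(E;c_0\otimes CD)$, which is zero by Lemma~\ref{lem:homotopy}. The two choices of $D$ give $F_1(E;c_0)=F_0(E;c_0)=0$.
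\end{proof}

\subsection{Proof of Theorem~\ref{th:coassembly}}
Let $E_r$ be a finite model for $P_r$, and put $D_r=c_0(\{i\in I:(i)=r\})$. By \eqref{eq:criterion} and (E2), the hypothesis gives $F_*(E_r;\C)=0$. Hence $F_*(E_r;D_r)=0$ by Proposition~\ref{prop:c0}, and the tower $F_*(S_{n,r};D_r)$ is pro-zero by Lemma~\ref{lem:decomp}. The towers $F_*(U_{n,r};D_r)$ and $F_*(R_nX;\C)$ are pro-zero by Lemma~\ref{lem:hypF}.

Take the base points $(e,1)\in H_r$ and $e\in G$. Lemma~\ref{lem:extend} gives extensions, compatible as $n$ varies,
\begin{gather*}
 0\to J_{n,r}\to B(U_{n,r};D_r)\to B(S_{n,r};D_r)\to0,\\
 0\to J_n\to B(R_nX;\C)\to B(L_n;\C)\to0.
\end{gather*}
The first shows that $K_*(J_{n,r})$ is pro-zero.

We claim that $f\mapsto(f\circ g_i)_{i\in I}$ is an isomorphism $J_n\to\bigoplus_{r=1}^kJ_{n,r}$. Let $f\in J_n$. The points $g_iz$ tend to infinity as the pair $(i,z)$ does, and each $g_i$ is an isometry. So the functions $f\circ g_i$ have vanishing variation uniformly in $i$. For $z$ in a compact set, $g_iz$ stays at bounded distance from $G$, where $f=0$. So $f\circ g_i\to0$ locally uniformly as $i\to\infty$. Thus the map is well defined. It is injective by Lemma~\ref{lem:decomp}.

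Conversely, the components of an element of $\bigoplus_rJ_{n,r}$ glue with the zero function on $L_n$ to a bounded continuous function on $R_nX$. Its oscillation exceeds a given $\epsilon>0$ on only finitely many simplices. Since the metric of $X$ is a graph metric, this function has vanishing variation. This proves the claim.

Hence $K_*(J_n)$ is pro-zero, and the second extension shows that $F_*(L_n;\C)$ is pro-zero. Lemma~\ref{lem:decomp} and \eqref{eq:criterion} complete the proof. \qed

\begin{remark}
In \cite[Section 6.3]{FO}, the passage from the spaces $X_n$, with $n$ horoballs removed, to $G$ is attributed to continuity of $K$-theory. However, $\varinjlim\rsHig(X_n)\to\rsHig(G)$ is not injective. Its kernel contains a sum of ever wider bump functions, one placed deep in each horoball. So continuity alone does not seem to suffice. Proposition~\ref{prop:c0} takes the place of that step.
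\end{remark}

\appendix
\section{Existence of blow-ups}\label{app}

We give a variant of the construction in \cite[Section 7]{FO}, with nearest points in place of exit points of rays. Theorem~\ref{th:main} holds for every blow-up, so the two constructions need not be compared.

Fix $i\in I$. For $x\in X\setminus H_i$, let $p_i(x)$ be a point of $A_i$ nearest to $x$. Every path into $H_i$ passes through $A_i$. So a geodesic from $x$ to $p_i(x)$, followed by the vertical ray, is a geodesic ray $\gamma_x$ ending at $s_i$. Put $C=4\delta+2$.

\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item If $x$ and $y$ are joined by a geodesic missing $H_i$, then $d(p_i(x),p_i(y))\le C$.
\item If $x_j\to s_i$, then $p_i(x_j)\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $(p_i(x),\delta+1)$ of $\gamma_x$ is more than $\delta$ away from $X\setminus H_i$. By (H1), it is within $\delta$ of the vertical part of $\gamma_y$, at a point of depth at most $2\delta+1$. This proves (1). In (2), the rays $\gamma_{x_j}$ leave every bounded set by (H3).
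\end{proof}

By (H3) and Lemma~\ref{lem:small}, each $u\in\partial X\setminus\{s_i\}$ has an open neighborhood $O$ such that geodesics between points of $O\cap X$ miss $H_i$. The set $p_i(O\cap X)$ has diameter at most $C$, so it is finite. Define $p_i(u)$ to be a value which $p_i$ takes in every neighborhood of $u$. Then $p_i(O)=p_i(O\cap X)$, and (2) remains true for boundary points by approximation.

\begin{proposition}
For any coronae $W_1,\dots,W_k$, a blow-up along them exists.
\end{proposition}
\begin{proof}
Let $Y=G\cup\partial X$, a closed subset of $\ov X$, and let $W_i$ be the corona of $A_i$ obtained by translating $W_{(i)}$. Lemma~\ref{lem:pu} gives continuous maps $\tilde p_i\colon Y\setminus\{s_i\}\to R_{2C}A_i$ uniformly close to $p_i$. Let
\[
 \ov G\subset Y\times\prod_{i\in I}(R_{2C}A_i\cup W_i)
\]
consist of the points $(y,(z_i))$ with $z_i=\tilde p_i(y)$ if $y\ne s_i$, and $z_i\in W_i$ if $y=s_i$. By Lemma~\ref{lem:proj}(2), this set is closed, so it is compact and metrizable. The projection $\pi\colon\ov G\to Y$ has fiber $W_i$ over $s_i$ and one-point fibers elsewhere. Thus $G$ is open and discrete in $\ov G$. Put $W=\ov G\setminus G$.

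A sequence $x_j\in G$ converges to $w\in W_i$ exactly when $x_j\to s_i$ in $\ov X$ and $p_i(x_j)\to w$ in $A_i\cup W_i$. It converges to any other $w\in W$ exactly when $x_j\to\pi(w)$ in $\ov X$. Lemma~\ref{lem:proj}(1), applied to the edges of the Cayley graph, shows that $p_i$ is Lipschitz for the word metric. So neither criterion is affected by moving the $x_j$ a bounded distance, and $W$ is a corona. Condition (B1) is clear. Condition (B2) holds because $p_i$ is the identity on $A_i$.
\end{proof}

\end{document}
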